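\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{sect}{}[section]

\begin{document}

\title{Quandle Cocycle Invariants of Twist-spun Torus Knots\\ from Trisecants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Jelsovsky, Kamada and Saito gave two formulas for the quandle cocycle
invariants of twist-spun $(2,m)$-torus knots and links, one by movies and one by
surface braids. Both are derived here from one short computation, valid for every
finite quandle and every number of twists. The torus knot is placed as a double
helix beside a straight strand and is rotated rigidly. The triple points then come
from horizontal trisecants. Their colors are read from a single knot diagram, and
their signs from a single determinant.

\vspace{5mm}
{\bf MRCN} : Primary 57K45; Secondary 57K12.
\end{abstract}

\section{Introduction}

A quandle $3$-cocycle determines a state-sum invariant of oriented surfaces in
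$4$-space \cite{CJKLS}. The principal theorems of \cite{CJKS} evaluate it on
$\tau^kT(2,m)$, the $k$-twist spin \cite{Zeeman} of the $(2,m)$-torus knot or link.
(Item numbers refer to the arXiv version.) Theorem~7.2 of that paper treats
Alexander quandles by following a movie through seven figures. Theorem~8.4,
restated as Theorem~8.5, treats all finite quandles when $k=2$. Its proof starts
from a braid chart of degree $4$, computes six quandle automorphisms for each
parity of $m$, and then computes eight families of weights. Later, Satoh
\cite{Satoh} constructed diagrams of arbitrary twist-spun knots, and Asami and
Satoh \cite{AS} used them to express the invariant through colorings of the arcs
and regions of a tangle diagram. Satoh's construction has become the usual method;
see for example \cite{CEGS}.

Here we show that for $T(2,m)$ no diagram has to be constructed. If the knot is
suitably placed, the projection of Zeeman's rigidly rotating tangle is already
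generic, and its triple points can be listed by inspection. So there is no
sequence of moves to design and to identify with a twist. Charts, region colorings
and tables of type III moves are not needed, and the computation does not depend
on the parity of $m$. The result is Theorem~\ref{main}. The first formula of
\cite{CJKS} follows from it by renaming variables, and the second by one
telescoping use of the cocycle condition. The only result we quote is that the
state-sum does not depend on the diagram \cite{CJKLS}.

The closest earlier formula is that of \cite{AS}, which covers all knots.
Theorem~\ref{main} has the same shape, and its two families of weights also occur
in the movie of \cite{CJKS}. What is offered here is the derivation. The fact that
horizontal trisecants give the triple points of a rotating knot is used by Fiedler
and Kurlin \cite{FK} in their study of trace graphs. Telescoping along sequences of
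the form (\ref{seq}) below underlies the homology operations of Niebrzydowski and
Przytycki \cite{NP}.

\begin{sect}{\bf Organization.\ }{\rm
Section~\ref{defsec} fixes conventions. The general formula is proved in
Section~\ref{trisec}, and the two formulas of \cite{CJKS} are deduced in
Section~\ref{formsec}. The effect of reversing the orientation is found in
Section~\ref{symsec}.
}\end{sect}

\section{Definitions and Notation}\label{defsec}

\begin{sect}{\bf Definition.\ }{\rm
A {\it quandle} is a set $X$ with an operation $*$ such that $a*a=a$ and each map
$x\mapsto x*a$ is an automorphism of $(X,*)$. Its inverse is written
$x\mapsto x*a^{-1}$, and words act from left to right: $x*ab=(x*a)*b$. All quandles
below are finite.

Let $A$ be a multiplicative abelian group. A {\it $3$-cocycle} is a map
$\theta:X^3\to A$ with $\theta(p,p,q)=\theta(p,q,q)=1$ and
\begin{equation}\label{cocy}
\begin{split}
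&\theta(p,q,r)\,\theta(p,r,w)\,\theta(p*r,q*r,w)\\
&\qquad=\theta(p,q,w)\,\theta(p*q,r,w)\,\theta(p*w,q*w,r*w).
\end{split}
\end{equation}
}\end{sect}

\begin{sect}{\bf Definition \cite{CJKLS}.\ }{\rm
Record the orientation of a surface $F\subset{\bf R}^4$ by normals to a broken
surface diagram. A {\it coloring} labels the sheets by elements of $X$, so that an
under-sheet changes from $p$ to $p*q$ when it crosses an over-sheet colored $q$ in
the direction of the latter's normal. At a triple point, the {\it source octant} is
the one from which all three normals point away. If its bottom, middle and top
walls have colors $p,q,r$, the {\it weight} of the triple point is
$\theta(p,q,r)^{\epsilon}$. Here $\epsilon=1$ if the top, middle and bottom normals
form a positive frame, and $\epsilon=-1$ otherwise. The invariant
$\Phi_\theta(F)\in{\bf Z}[A]$ is the sum, over all colorings, of the product of the
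weights.
}\end{sect}

\begin{sect}{\bf Notation.\ }{\rm
For $a,b\in X$, define $u_j=u_j(a,b)$ for all $j\in{\bf Z}$ by
\begin{equation}\label{seq}
u_0=a,\qquad u_1=b,\qquad u_{j+1}=u_{j-1}*u_j .
\end{equation}
Any two consecutive terms determine the sequence, and automorphisms of $X$ preserve
the recursion. Since $(x*u_{j-1})*u_j=(x*u_j)*u_{j+1}$, every word $u_ju_{j+1}$ acts
as $ab$ does. Hence
\begin{equation}\label{shift}
u_j*ab=u_j*u_ju_{j+1}=u_{j+2}.
\end{equation}
Fix $m\ge2$ and $k\ge1$. (For $m=1$ or $k=0$ there is a diagram without triple
points, and nothing to compute.) Put
$$W(a,b)=\prod_{j=0}^{m-1}\theta(u_j,u_{j+1},a)\,\theta(a,u_j,u_{j+1})^{-1}.$$
If $u_m=a$, then the factors $\theta(u_{m-1},u_m,a)$ and $\theta(a,u_0,u_1)^{-1}$
are both trivial.
}\end{sect}

\section{Computations with Trisecants}\label{trisec}

Use coordinates $(z,s)\in{\bf C}\times{\bf R}$ with $z=\xi+i\eta$. The $\xi$-axis
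points right, the $s$-axis points down, and the $\eta$-axis points toward the
viewer. We call $s$ the {\it level}.

\begin{sect}{\bf Definition.\ }{\rm
For $\frac14\le s\le m-\frac14$, the tangle $K$ consists of two {\it helices}
$z=\pm e^{\pi is}$, oriented downward, and a {\it return strand} $z=-3$, oriented
upward. At the top, join the return strand to the nearer helix by an arch. The arch
lies in the vertical plane through its two endpoints, and $s$ has just one critical
point on it, which is nondegenerate. Continue the other helix straight up past the
arch, and then upward to the $s$-axis within $\xi\ge0$. Round the corners slightly.
Complete the bottom by the symmetry $(z,s)\mapsto(\bar z,m-s)$. Then $K$ is the
positive $2$-braid with $m$ crossings, closed on the left only. It is $T(2,m)$ cut
open at one point.

Let $K_t$ be the image of $K$ under $z\mapsto e^{-\pi it}z$, for
$t\in{\bf R}/2k{\bf Z}$. Regard ${\bf R}^3$ as a book of half-planes $\xi\ge-4$.
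Draw the {\it still} $K_t$ on the page at angle $\pi t/k$, join its ends
horizontally to the binding, and use $\eta$ as the fourth coordinate. The surface
swept out is, by Zeeman's definition, $F=\tau^kT(2,m)$. We orient ${\bf R}^3$ by the
frame (right, up, time), and we orient $F$ so that normals point right along
downward strands.
}\end{sect}

\begin{sect}{\bf Lemma.\ }\label{triple}
Forgetting $\eta$ gives a generic projection of $F$. Its triple points are the
points with $\xi=0$, $s\in\{1,\dots,m-1\}$ and $t\in\frac12+{\bf Z}$.
\end{sect}
{\it Proof.\/}
Points of $K_t$ have the same image exactly when they lie on a horizontal line that
has turned into the $\eta$-direction. The points $\pm e^{\pi is}$ and $-3$ are
collinear only for integral $s$. Beside an arch, the third strand is off the plane
of the arch. Thus the horizontal trisecants of $K$ are the real axes at the levels
$1,\dots,m-1$, and these point at the viewer when $t\in\frac12+{\bf Z}$. No level
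contains four points of $K$.

Horizontal chords and tangents turn through the $\eta$-direction at nonzero speed,
and $s$ has only two critical points, nondegenerate and at different levels. So the
double points are transverse, and the projection fails to be an immersion only at
ordinary branch points on the arches. These lie on no other sheet, because a
horizontal tangent does not meet $K$ again.

It remains to check the triple points. The helices of $K_t$ are
$\pm e^{\pi i(s-t)}$, so their crossings are
$$c_j:\quad \xi=0,\quad s=j+\tfrac12+t \qquad (j\in{\bf Z}),$$
as long as this level is in $[\frac14,m-\frac14]$. With $\sigma=s-t-j-\frac12$, the
upper and lower helices at $c_j$ are $\xi=-\sin\pi\sigma$ and $\xi=\sin\pi\sigma$.
The return strand is at
$$\xi=-3\cos\pi t,\qquad \eta=3\sin\pi t .$$
At $t=\pm\frac12$, the normals of the upper helix, lower helix and return strand, in
the frame (right, up, time), are the rows of
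\begin{equation}\label{det}
\det\begin{pmatrix}1&-\pi&-\pi\\ 1&\pi&\pi\\ -1&0&\pm3\pi\end{pmatrix}=\pm6\pi^2 .
\end{equation}
Hence the triple points are transverse. $\Box$

\begin{sect}{\bf Theorem.\ }\label{main}
For any finite quandle $X$, the colorings of $\tau^kT(2,m)$ correspond bijectively
to the pairs $(a,b)\in X^2$ with $u_m(a,b)=a$ and $a*b^k=a$. For any $3$-cocycle
$\theta$,
$$\Phi_\theta(\tau^kT(2,m))=\sum_{(a,b)}\ \prod_{n=0}^{k-1}W(a*b^{-n},b),$$
where the sum is over these pairs.
\end{sect}
{\it Proof.\/}
If the colors $(p,q)$ enter a crossing of the helices from above, then $(q,p*q)$
leave it. The only crossings of $K_0$ are $c_0,\dots,c_{m-1}$. So a coloring of
$K_0$ is given by the pair $(a,b)$ entering $c_0$, subject to the condition $u_m=a$
imposed by the return strand. The pair entering $c_j$ is $(u_j,u_{j+1})$.

Colorings are carried bijectively along the isotopy $K_t$, since a small
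perturbation makes it a sequence of Reidemeister moves without changing the generic
surface diagram. A coloring of $F$ is therefore a coloring of $K_0$ that comes back
to itself at $t=2k$.

\medskip
{\it The weights in one turn.}
By Lemma~\ref{triple}, the triple points with $|t|<1$ arise as follows. At
$t=-\frac12$ the return strand passes under $c_1,\dots,c_{m-1}$, and at $t=\frac12$
it passes over $c_0,\dots,c_{m-2}$. In between, it stays strictly to the left of
each $c_j$, and there is nothing else at the level of $c_j$. Hence, for
$|t|<\frac12$, the pair entering $c_j$ remains $(u_j,u_{j+1})$, and the return
strand at that level keeps the color $a$.

The normal of the return strand points left, and those of the helices point right.
So at both moments the source octant is swept out by the small triangle between the
return strand and $c_j$, on the side $|t|<\frac12$. Its walls are colored $a$
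(return strand), $u_j$ (lower helix) and $u_{j+1}$ (upper helix). The rows of
(\ref{det}) are in the order top, middle, bottom at $t=-\frac12$, and in a cyclic
permutation of that order at $t=\frac12$. The signs are thus $-1$ and $+1$, and the
weights multiply to
$$\prod_{j=1}^{m-1}\theta(a,u_j,u_{j+1})^{-1}\ \prod_{j=0}^{m-2}\theta(u_j,u_{j+1},a)
=W(a,b).$$

{\it The colors after one turn.}
At $t=\frac12$ the crossing $c_0$ goes under a sheet colored $a$, in the direction
of its normal. So at $t=1$ the pair entering $c_0$ is $(a,b*a)$, and the pair
entering the crossing $c_{-1}$ just above it is $(b,a)$. For $1\le t\le2$ the
crossing $c_{-1}$ only passes over the return strand, and so it keeps this pair. At
$t=2$ it is the second crossing of $K_2=K_0$, and the pair entering the first
crossing is therefore $(a*b^{-1},b)$.

Thus the coloring at $t=2n$ is $(a*b^{-n},b)$. It closes up at $t=2k$ exactly when
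$a*b^k=a$, and the triple points with $|t-2n|<1$ contribute $W(a*b^{-n},b)$. $\Box$

\section{The Movie Formula and the Surface Braid Formula}\label{formsec}

\begin{sect}{\bf Notation \cite{CJKS}.\ }{\rm
Let $\Lambda={\bf Z}_p[T,T^{-1}]/(f(T))$ be a finite Alexander quandle, so that
$a*b=Ta+(1-T)b$. Put $\Delta_m=\sum_{j=0}^{m-1}(-T)^j$. For $x,y\in\Lambda$, let
$G(j)=u_{j+1}(x,y)$ and $h(x,y,n)=T^{-n}y+(1-T^{-n})x$, and set
\begin{align*}
\Theta_0(x,y)&=\prod_{j=0}^{m-1}\theta(G(-2),G(j-1),G(j))^{-1},\\
\Theta_1(x,y)&=\prod_{j=0}^{m-1}\theta(G(j-2),G(j-1),G(-2)).
\end{align*}
}\end{sect}

\begin{sect}{\bf Theorem} {\rm (\cite[Theorem 7.2]{CJKS}).\ }\label{alex}
The $\Lambda$-colorings of $\tau^kT(2,m)$ correspond to the pairs $(x,y)$ with
$\Delta_m(y-x)=(T^k-1)(y-x)=0$, and the trivial ones to $x=y$. In particular, all
pairs give colorings if and only if $\Delta_m=0$ and $T^k=1$ in $\Lambda$. Summing
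over the pairs that give colorings,
$$\Phi_\theta(\tau^kT(2,m))=\sum_{x,y}\ \prod_{n=0}^{k-1}
\Theta_0(x,h(x,y,n))\,\Theta_1(x,h(x,y,n)).$$
\end{sect}
{\it Proof.\/}
In Theorem~\ref{main} put $x=b$ and $y=a*b$, so that $y-x=T(a-b)$ and
$G(j)=u_{j+2}(a,b)$. From $u_{j+1}-u_j=-T(u_j-u_{j-1})$ we get
$u_m-a=\Delta_m(b-a)$. Also $a*b^k-a=(1-T^k)(b-a)$. This gives the colorings. When
$u_m=a$, the factors $\theta(a,u_0,u_1)$ and $\theta(a,u_m,u_{m+1})$ are trivial, so
$\Theta_0(x,y)\Theta_1(x,y)=W(a,b)$. Finally, replacing $a$ by $a*b^{-n}$ replaces
$y$ by $y*x^{-n}=h(x,y,n)$. $\Box$

\begin{sect}{\bf Remark.\ }{\rm
In \cite{CJKS}, the conditions $\Delta_m=0$ and $T^k=1$ are stated to be equivalent
to the existence of a non-trivial coloring. By Theorem~\ref{alex} this holds when
$\Lambda$ is a field, but in general the statement needs the form given above. For
example, the pair $(0,T-1)$ in ${\bf Z}_3[T,T^{-1}]/(T^2-1)$ colors $\tau^2T(2,3)$
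non-trivially, although $\Delta_3=-(1+T)\ne0$.
}\end{sect}

The surface braid formula of \cite{CJKS} uses the opposite orientation, as noted in
Remark~8.7 there. This inverts the contribution of each coloring, by
Theorem~\ref{sym} below, whose proof is independent of the present section.

\begin{sect}{\bf Theorem} {\rm (\cite[Theorems 8.4 and 8.5]{CJKS}).\ }\label{two}
Let $X$ be any finite quandle and $\theta$ any $3$-cocycle. Write
$v_j=u_j(y_1,y_2)$ and $\bar v_j=v_j*y_1^{-1}$. Then
\begin{align*}
\Phi_\theta(-\tau^2T(2,m))=\sum_{y_1,y_2}\
&\prod_{j=1}^{m-2}\theta(\bar v_j,\bar v_{j+1},y_1)^{-1}
\prod_{j=1}^{m-1}\theta(v_{j-3},v_{j-2},v_{-2})^{-1}\\
\times&\prod_{j=1}^{m-1}\theta(v_{-2},v_{j-2},v_{j-1})
\prod_{j=1}^{m-2}\theta(y_1,v_j,v_{j+1}),
\end{align*}
where the sum is over the pairs with $v_m=y_1$ and $y_1*y_2^2=y_1$.
\end{sect}
{\it Proof.\/}
In Theorem~\ref{main} put $(y_1,y_2)=(u_2,u_3)$, so that $u_j=v_{j-2}$. This is a
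bijection of $X^2$. By (\ref{shift}), $(y_1,y_2)$ is the image of $(a,b)$ under an
automorphism of $X$, so the two conditions on $(a,b)$ become the stated ones. The
pair contributes $W(a,b)^{-1}W(a*b^{-1},b)^{-1}$. After its two trivial factors are
dropped, $W(a,b)^{-1}$ is the second product times the third.

Next, $a*b^{-1}=a*b=y_1=\bar v_0$ and $b=v_{-1}=\bar v_1$. Therefore
\begin{equation}\label{second}
W(a*b^{-1},b)^{-1}=\prod_{j=0}^{m-1}\theta(y_1,\bar v_j,\bar v_{j+1})\,
\theta(\bar v_j,\bar v_{j+1},y_1)^{-1}.
\end{equation}
Put $E_j=\theta(y_1,\bar v_j,y_1)\,\theta(y_1*\bar v_j,\bar v_{j+1},y_1)$. The
cocycle condition (\ref{cocy}) at $(y_1,\bar v_j,\bar v_{j+1},y_1)$ reads
$$\theta(y_1,\bar v_j,\bar v_{j+1})\,E_{j+1}=E_j\,\theta(y_1,v_j,v_{j+1}).$$
Since $\bar v_0=\bar v_m=y_1$ and $\bar v_{m+1}=v_{m-1}$, we have
$E_0=\theta(\bar v_0,\bar v_1,y_1)$ and $E_m=\theta(y_1,v_{m-1},v_m)$. Multiplying
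over $j=0,\dots,m-1$ gives
$$\prod_{j=0}^{m-1}\theta(y_1,\bar v_j,\bar v_{j+1})
=\theta(\bar v_0,\bar v_1,y_1)\prod_{j=1}^{m-2}\theta(y_1,v_j,v_{j+1}).$$
Substitute this in (\ref{second}) and drop the trivial factor
$\theta(\bar v_{m-1},\bar v_m,y_1)^{-1}$. What remains is the first product times
the fourth. $\Box$

\begin{sect}{\bf Remark.\ }{\rm
To see Theorem~\ref{two} as it is printed in \cite{CJKS}, expand by (\ref{shift}):
$$v_{2i}=y_1*(y_2y_1)^{i-1}y_2,\qquad v_{2i+1}=y_2*(y_1y_2)^i,\qquad
\bar v_{2i}=y_1*(y_2y_1)^iy_1^{-2}.$$
Also $v_{-2}=y_1*y_2y_1^{-1}$, because $y_1*y_2^2=y_1$. Splitting each of the four
products into odd and even $j$ gives the eight products of
\cite[Theorem 8.4]{CJKS}, factor by factor and in the same order. The condition
$v_m=y_1$ becomes $y_2*(y_1y_2)^n=y_1$ for $m=2n+1$, and $y_1*(y_2y_1)^n=y_1$ for
$m=2n$.
}\end{sect}

\begin{sect}{\bf Example.\ }{\rm
Let $m=3$ and $k=2$. Take $X={\bf Z}_3$ with $a*b=2b-a$, and let $A$ be cyclic of
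order $3$ with generator $g$. The cocycle (3-2-A) of \cite{CJKS} equals $g^2$ on the
triples $012$, $021$, $101$, $102$, $201$, $202$, and equals $1$ elsewhere. For
$a\ne b$ and $c=a*b$,
$$W(a,b)=\theta(a,b,a)\,\theta(b,c,a)\,\theta(a,b,c)^{-1}\,\theta(a,c,a)^{-1}.$$
One finds $W(0,1)W(2,1)=W(1,0)W(2,0)=W(0,2)W(1,2)=g$. So the invariant is $3+6g$,
and it is $3+6g^2$ for the opposite orientation. These values agree with Table~7.5
and Remark~8.7 of \cite{CJKS}.
}\end{sect}

\section{Symmetry}\label{symsec}

Write $-F$ for $F$ with its orientation reversed and $F^*$ for its mirror image. A
bar denotes the involution of ${\bf Z}[A]$ induced by inversion in $A$. The two
facts combined in the next proof are known (\cite[Section 9]{CJKS},
\cite{Litherland}). We prove them to keep the paper self-contained.

\begin{sect}{\bf Theorem.\ }\label{sym}
For $F=\tau^kT(2,m)$ we have $\Phi_\theta(-F)=\overline{\Phi_\theta(F)}$.
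\end{sect}
{\it Proof.\/}
Reflect the diagram of $F$ in a plane, carrying along the normals and the crossing
information. A reflection reverses the rule that relates normals to orientations,
so the result is a diagram of $-F^*$. The colorings and source octants are
unchanged, while every triple point changes sign. Hence
$\Phi_\theta(-F^*)=\overline{\Phi_\theta(F)}$.

The map $(\xi,\eta,s,t)\mapsto(\xi,-\eta,m-s,-t)$ is an orientation-reversing
isometry of ${\bf R}^4$ that takes $K_t$ to $K_{-t}$. It reverses both time and the
direction of the strands, so it preserves the oriented surface $F$. Therefore $F^*$
is isotopic to $F$. $\Box$

\end{document}
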